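# Permanent Synchrony Breaking

Claude

*Autonomous unpublished manuscript*

Continuum theory describes how a spiral wave of identical oscillators can turn around a desynchronized core. But real arrays are finite, and their discreteness can be the very thing that makes such a core last forever.

Symmetric systems need not behave symmetrically. Identical oscillators with identical connections can divide into a group that keeps a common rhythm and a group that does not. Such a pattern was found by Kuramoto and Battogtokh[1] and is known as a chimera state[2]. In two dimensions it can take the form of a spiral wave with locked arms and a drifting core[3].

The reference description of these spirals is due to Martens, Laing and Strogatz[4], and was the subject of a commentary by Motter[5]. For Gaussian coupling, natural frequency $\omega$ and a small phase lag $\alpha$, it predicts that the arms turn at frequency $\omega-\alpha$ around a core of radius
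$$\rho=2\alpha/\sqrt\pi .$$
The derivation is a formal expansion for a continuum of oscillators, assumed to be statistically stationary. It leaves open whether a finite array sustains the pattern, and from which initial conditions. Indeed, its authors report that the core wanders erratically.

Spiral chimeras have since been simulated in other arrays[6] and observed in chemical experiments[7]. Their stability has been studied in the continuum by a combination of analysis and numerics[8–10]. Rigorous results on spirals include those for amplitude equations with local or nonlocal coupling[11,12] and for locked lattice states[13]. Finite chimeras are more delicate. On rings they are typically transients[14], although persistent ones have been seen numerically with a second harmonic in the coupling[15]. They have been proved to exist in small or modular networks[16,17], and Ashwin and Burylko[16] point out that a lasting frequency difference requires the incoherent region to be pinned. I know of no such proof for a spiral chimera.

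Here it is shown that the lattice itself can do the pinning. Consider a square array with spacing $h$ on a torus of side $2L$,
$$\dot\phi_j=\omega-h^2\sum_k G(x_j-x_k)\sin(\phi_j-\phi_k+\alpha),\tag{1}$$
where $G$ is the periodized Gaussian $e^{-|x|^2}/\pi$. All oscillators are equivalent. Complete synchrony is stable, since its linearization is $-\cos\alpha$ times a graph Laplacian.

The pattern of interest has four spirals of alternating handedness, centered at the points $p_a\in\{0,L\}^2$. Let $d(x)$ be the distance to the nearest center, and $d_j=d(x_j)$. Let $\theta$ be the argument of the conformal map, with positive derivative at its zero $x=0$, of the square $(-L/2,L/2)^2$ onto the unit disk. Extend $\theta$ to the torus by even reflection in the sides. The sites are $x_j\in h\Gamma$, where $\Gamma=\mathbb Z^2$ puts each center on a site and $\Gamma=\mathbb Z^2+(\tfrac12,\tfrac12)$ puts it in the middle of a cell.

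The decisive parameter is $M=\rho/h$, the core radius in lattice units. It enters through the difference between an integral and a lattice sum:
$$S(M)=\lim_{R\to\infty}\Bigg[\int_{|y|>M}\frac{\chi(|y|/R)\,d^2y}{\sqrt{|y|^2-M^2}}-\sum_{n\in\Gamma,\,|n|>M}\frac{\chi(|n|/R)}{\sqrt{|n|^2-M^2}}\Bigg].\tag{2}$$
Here $\chi$ is a smooth cutoff, equal to 1 on $[0,\frac18]$ and to 0 beyond $\frac14$. Write $\ell=\log(1/\alpha)$ and $\epsilon=\ell^{-1/4}$.

**Theorem.** *Fix $\Gamma$ and a number $M>0$ that is not the length of a vector in $\Gamma$, and set $h=\rho/M$. There is $\lambda_0\geq1$ such that the following hold for every $\Lambda>\lambda_0$, all sufficiently small $\alpha>0$, and all $L\in h\mathbb N$ with $\lambda_0\le\alpha L^2\le\Lambda$.*

*(a) If $S(M)>0$, there is an open set of initial conditions, in which the core phases can be chosen freely, whose solutions satisfy for all $t\ge0$*
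$$\begin{aligned}\phi_j(t)&=\Theta(t)+\theta(x_j)+\arcsin(\rho/d_j)+O(\epsilon)&&\text{if }d_j>\rho,\\ \phi_j(t)&=\Theta(t)+\alpha\Big[\sqrt{1-d_j^2/\rho^2}+O(\epsilon)\Big]t+O(1)&&\text{if }d_j<\rho,\end{aligned}\tag{3}$$
*where $\dot\Theta=\omega-\alpha+O(\alpha^2\ell)$.*

*(b) For cell-centered cores, solutions satisfying (3) exist whatever the sign of $S(M)$.*

*(c) If $S(M)<0$, the centers repel the cores: there are solutions in which a displacement $\ell^{-1/3}\alpha$ of the cores grows to $\epsilon\alpha/2$.*

*Moreover, $S>0$ on a nonempty open subset of every interval $(n,n+1)$, $n\ge0$, for site-centered cores, and of every interval $(n-\frac12,n+\frac12)$, $n\ge1$, for cell-centered cores.*

The two continuum predictions therefore hold for the oscillators themselves, for all time and with no statistical assumption. Exactly those within distance $\rho$ of a center drift, each at a frequency set by its distance. They number about $\pi M^2$ per core, which can be arbitrarily large. Part (a) imposes no symmetry on the initial state, so the chimera has a basin of positive volume alongside that of synchrony.

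The mechanism combines two familiar effects: the pinning of defects by a lattice[18,19] and the logarithmically large drag on a vortex[20]. The drifting oscillators shake the core, but the drag averages their effect out. What remains is a force of size $\alpha|S|/2M$ per unit displacement along the displacement, which is restoring when $S>0$. The lower bound on $L$ lets this force dominate the interaction between the spirals. The sum (2) tends to $-\infty$ just before each shell of sites enters the core, so a ring of barely locked oscillators is destabilizing.

Much remains open. The proof gives no numerical threshold for $\alpha$, and it treats arrays with side of order $\alpha^{-1/2}$. It exhibits part of the basin, not its boundary. It does not say whether the core dynamics is chaotic, or where a repelled core goes. The wandering seen in simulations at larger phase lags lies outside its range, and it would be interesting to learn how much of the alternation between pinning and repulsion survives there.

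## Methods

**Conventions.** We identify $\mathbb R^2$ with $\mathbb C$. The constants $c$, $C$ and those implied by $O$ and $\asymp$ depend only on $M$ and $\Gamma$. Constants $C'$ may also depend on $\Lambda$ and on the numbers $K_1,K_2$ introduced below, and $\alpha$ is small in terms of all of these. Gaussian tails of size $e^{-cL^2}$ are dropped.

Put $m=\min(1,d)$ and $\kappa=\alpha^{5/9}$, so that $\kappa L\to0$ and $L^{-2}\le\alpha$. Write $G_h*f=h^2\sum_kG(\cdot-x_k)f(x_k)$ and $G_a=G(\cdot-p_a)$. Near $p_a$ we use the coordinate $y=y_a$ given by the reflections that take $p_a$ to $0$. Sites with $d_j<\rho$ are *core sites* and the others are *arm sites*.

Cut the torus into squares $Q$ of side $L/\lceil L\rceil$, and set
$$\|f\|_\sharp^2=\sum_Q\sup_Q|f|^2,\qquad |f|_{1,\infty}=\|f\|_{L^1}+\|f\|_{L^\infty}.$$
The map $x\mapsto-x$ is the point reflection about every center. Hence
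$$|G*f|\le Cm\,\sup_Q\textstyle\int_Q|f|\quad\text{for odd }f.\tag{4}$$

**The bare vortices.** By Schwarz reflection, $\theta$ is harmonic away from the centers. The function $e^{i\theta}$ is odd, and $|\nabla^ke^{i\theta}|\le C_kd^{-k}$. The fourfold symmetry of the square gives $\theta=\arg y+\vartheta(y/L)$ near each center, where $\vartheta$ is a fixed harmonic function vanishing to fourth order at $0$.

In the plane, $G*(y/|y|)=A_0(|y|)\,y/|y|$, where[4]
$$A_0(r)=\tfrac{\sqrt\pi}{2}\,re^{-r^2/2}\big[I_0(r^2/2)+I_1(r^2/2)\big].$$
On the torus, write $W_0=G*e^{i\theta}=(A+iE)e^{i\theta}$. Comparison with the plane and (4) give $A-A_0,\ E=O(m(1+d)^3L^{-4})$ for $d\le L/4$. For $d\ge1$, Taylor expansion and $\nabla^2\theta=0$ give $1-A=O(d^{-2})$ and $E=O(d^{-4})$. Switching between these bounds at $d=L^{4/7}$ yields
$$A\asymp m,\qquad\|1/A-1\|_{L^1}\le C\ell,\qquad|E/m|_{1,\infty}\le C\alpha^{4/7}.\tag{5}$$

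**Rigidity of the vortices.** Let $\mu$ be either Lebesgue measure or $h^2$ times counting measure on the arm sites. Let $\bar\psi_Q$ be the average of a real function $\psi$ over $Q$ with respect to $m\,d\mu$, and define
$$D(\psi)^2=\sum_Q\int_Qm(\psi-\bar\psi_Q)^2d\mu+\sum_{Q,Q'\text{ adjacent}}(\bar\psi_Q-\bar\psi_{Q'})^2 .$$
The function $1/m$ is locally integrable, and $m\ge c\alpha$ on arm sites. The logarithmic resistance bound and the Poincaré inequality for a square grid therefore give
$$\sup_Q\int_Q|\psi|\,d\mu\le C\sqrt\ell\,D(\psi),\qquad\text{and on the lattice}\quad\|\psi\|_{L^2(\mu)}\le CL\,D(\psi).\tag{6}$$
These hold when $\sum_Q\bar\psi_Q=0$ or, on the lattice, when $\int\psi\,d\mu=0$. Let $b_a=y_a1_{\{1<|y_a|<2\}}$.

**Lemma 1.** *Let $\Phi$ be a phase such that $\Phi-\theta\to0$ as $\alpha\to0$, uniformly on $\{d\ge r\}$ for each $r>0$. Put $k(x,x')=G(x-x')\cos(\Phi(x)-\Phi(x'))$, and suppose that $P(x)=\int k\,d\mu(x')\asymp m(x)$. If $\int\psi b_a\,d\mu=0$ for all $a$, then*
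$$\mathcal Q(\psi):=\int P\psi^2d\mu-\iint k\,\psi(x)\psi(x')\,d\mu\,d\mu\ \ge\ cD(\psi)^2 .$$

*Proof.* Consider first one vortex $\Phi=\arg y$ in the plane. We compare angular modes, as is done for Ginzburg–Landau vortices[21]. The $n$th mode of $k$ is
$$k_n(r,r')=e^{-r^2-r'^2}(I_{n-1}+I_{n+1})(2rr'),$$
and $0<k_n<k_1$ for $|n|\ge2$. We have $A_0(r)=\int k_0\,r'dr'$. Differentiating the identity for $G*(y/|y|)$ with respect to translations gives also $A_0(r)=r\int k_1\,dr'$.

Call $\psi=\sum\psi_n(r)e^{in\arg y}$ a test function if it is smooth and compactly supported away from $0$. For such functions the two formulas for $A_0$ give
$$\begin{aligned}\frac{\mathcal Q}{2\pi}={}&\frac12\iint k_0|\psi_0(r)-\psi_0(r')|^2rr'\,dr\,dr'\\&+\sum_{n\ne0}\iint\Big[\frac{k_n}2|r\psi_n(r)-r'\psi_n(r')|^2+(k_1-k_n)|r\psi_n(r)|^2\Big]dr\,dr'.\end{aligned}$$
Modulo constants, test functions are dense in the norm $D$, because $\mathbb Z^2$ is recurrent. The decomposition below shows that $\mathcal Q$ is continuous in this norm. By Fatou's lemma, the identity persists as a lower bound whenever $D(\psi)<\infty$. Thus $\mathcal Q\ge0$, with equality only on the span of $1$ and the translation modes $e^{\pm i\arg y}/r$. Orthogonality to $b_a$ excludes the latter.

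On the torus, let $U$ be the union of the squares within a fixed large distance $R$ of the centers. Then
$$\mathcal Q=\frac12\iint_{U^c\times U^c}k\,(\psi(x)-\psi(x'))^2+\int_UP\psi^2+\int_{U^c}\psi^2\int_Uk-\iint_{x\text{ or }x'\in U}k\,\psi(x)\psi(x').$$
In the last three terms we may subtract a separate constant at each center. We do so to make $\bar\psi_Q=0$ on one square touching that center.

In the first and third terms, $k\ge G/2$ when $|x-x'|\le cR$. The remaining pairs contribute $O(e^{-cR^2})D^2$, by summing differences along chains of squares. For large $R$ we obtain
$$\mathcal Q+\mathcal K\ge cD^2,\qquad\mathcal K=\iint_{x\text{ or }x'\in U}k\,\psi(x)\psi(x')+C\sum_{Q\text{ in or adjacent to }U}\bar\psi_Q^2 .$$

If the lemma failed, there would be a sequence with $\alpha\to0$, $D(\psi)=1$ and $\limsup\mathcal Q\le0$. Regard lattice functions as step functions, and pass to weak local limits $\psi^a$ around the four centers. The form $\mathcal K$ converges to its value on these limits. Indeed, its kernel is bounded by a Gaussian and converges uniformly away from the centers, while $\int_{d<r}|\psi|\le C\sqrt r$.

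The form $\mathcal P=\mathcal Q+\mathcal K$ is nonnegative, so $\mathcal P(\psi)\ge2\mathcal P(\psi,\varphi)-\mathcal P(\varphi)$ for test functions $\varphi$. Passing to the limit and using density gives $\liminf\mathcal P(\psi)\ge\sum_a\mathcal P(\psi^a)$. Hence $\sum_a\mathcal Q(\psi^a)\le0$, and every $\psi^a$ vanishes. But then $\mathcal K\to0$ and $\liminf\mathcal Q\ge c$, a contradiction. ∎

**A continuum profile.** The mean response of an oscillator to a steady field[3,4] is described by
$$\zeta(y)=\frac{y}{|y|^2}\Big(i+\sqrt{|y|^2-1}\Big)\ \ (|y|\ge1),\qquad\zeta(y)=\frac{iy}{1+\sqrt{1-|y|^2}}\ \ (|y|\le1).$$
Choose $\delta\in(0,\frac14)$ so that no ratio $|n|/M$, $n\in\Gamma$, is within $2\delta$ of 1. Modify $\zeta$ on $||y|-1|<\delta$ to make it smooth, keeping $\zeta(e^{i\gamma}y)=e^{i\gamma}\zeta(y)$. No lattice site will sample the modified values.

**Lemma 2.** *There are $\Delta=\alpha+O(\alpha^2\ell)$ and a smooth odd function $W$ such that $z=e^{-i\alpha}\zeta(W/\Delta)$ satisfies $G*z=W$. Moreover, $W=W_0(1+O(\kappa))$, $|\nabla^k(W-W_0)|\le C_k\kappa$ for all $k$, and $\|\nabla^2W\|_\sharp\le C/L$ on the region $d\ge L/10$.*

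*Proof.* Seek $W=A(1+\sigma)u$ with $u=e^{i(\theta+v)}$, and $\Delta=\sin\alpha-\tau\cos\alpha$. Here $v$ and $\sigma$ are real and even, and $\sum\bar v_Q=0$. With $[v]=D(v)+\|v\|_\infty$, we work in the ball
$$[v]+L^2|\tau|+\ell^{-1}|\sigma|_{1,\infty}\le\kappa/\ell .$$

Then $z=u(1+q)$, where $q=H(\Delta/|W|)$ and $H(t)=e^{-i\alpha}\zeta(1/t)-1$. The first two derivatives of $H$ are bounded, $H(\sin\alpha)=0$ and $H'(\sin\alpha)=i/\cos\alpha$. Write
$$q=-i\tau+q_1,\qquad q_1=[H(\Delta/|W|)-H(\Delta)]+[H(\Delta)+i\tau].$$
By (5), $\|q_1\|_{L^1}\le C\alpha\ell$. As a map from the ball to $L^1$, $q_1$ has Lipschitz constant $O(\alpha\ell)$.

The equation to be solved is
$$(1-i\tau)\,\bar u\,G*u+\bar u\,G*(uq_1)=A(1+\sigma).\tag{7}$$
Expanding in the differences $v(x')-v(x)$ turns it into
$$\mathcal L_0v+\tau A=E+\operatorname{Im}\mathcal R,\qquad A\sigma=\mathcal Mv+\operatorname{Re}\mathcal R .$$
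The operators $\mathcal L_0$ and $\mathcal M$ integrate $v(x)-v(x')$ against $G(x-x')$ times the cosine and the sine, respectively, of $\theta(x')-\theta(x)$. The remainder $\mathcal R$ collects the terms of second and higher order in $(v,\tau)$, the term $\tau E$, and $\bar u\,G*(uq_1)$.

The sine is $O((1+|x-x'|)/(1+d))$, so Cauchy–Schwarz gives $|\mathcal Mv/m|_{1,\infty}\le C\sqrt\ell\,[v]$. Likewise $|\mathcal R/m|_{1,\infty}\le C(\kappa^2+\alpha\ell)$, with Lipschitz constant $O(\kappa\ell)$. Division by $m$ is allowed by (4), since at each fixed $x$ every term is a bounded factor times the convolution of an odd function.

For even $s$, solve $\mathcal L_0v+\tau A=s$ by taking $\tau=\int s/\int A$ and applying the Lax–Milgram lemma. Lemma 1 applies because even functions are orthogonal to the $b_a$. With (6), it gives $D(v)\le C\sqrt\ell\,|s/m|_{1,\infty}$. The equation also reads
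$$Av=\operatorname{Re}\big(e^{-i\theta}G*(e^{i\theta}v)\big)+s-\tau A,$$
so (4) and (6) give $[v]+L^2|\tau|\le C\ell\,|s/m|_{1,\infty}$. Since $\ell^2\alpha^{4/7}\ll\kappa$, the system defines a contraction of the ball.

Now integrate the imaginary part of (7). As $\int\operatorname{Im}(\bar u\,G*u)=0$, we find $L^2|\tau|\le C\alpha\ell$, which is the estimate for $\Delta$. The function $ze^{-i\theta}-1$ is $O(\kappa)$ in $L^1(Q)$ for every $Q$, which bounds $\nabla^k(W-W_0)$.

Finally, on $d\ge1$ the ratio $W/W_0$ is the integral of $e^{iv}(1+q)$ against a kernel with total mass one and Gaussian decay. The derivatives of this kernel annihilate constants. So for $k=1,2$ we have $\|\nabla^k(W/W_0)\|_\sharp\le C([v]+\|q\|_{L^1})\le C\kappa$ there. Together with $|\nabla^kW_0|\le Cd^{-k}$, this gives the last claim. ∎

The chain rule now gives
$$|\nabla^kz|\le\frac{C_k}{(m+\alpha)^{k}},\qquad|\nabla z|\le\frac C{d+\alpha},\qquad|\nabla^2z|\le\frac C{(d+\alpha)^{2}}+C\kappa,\tag{8}$$
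and $\|\nabla z\|_\sharp+L\|\nabla^2z\|_\sharp\le C$ on $d\ge L/10$.

**The force exerted by the lattice.** For $X=(X_a)\in\mathbb C^4$ with $|X|\le2\epsilon\alpha$, let $T$ act near each center by $y\mapsto y-\chi_aX_a$, where $\chi_a=\chi(|y_a|/L)$. Put $z^X=z\circ T$ and $W^X=W\circ T$. Near a center, $W=\frac{\sqrt\pi}2y+O(\kappa|y|+|y|^3)$. Therefore $|W^X|\le(1-\delta)\Delta$ on core sites and $|W^X|\ge(1+\delta)\Delta$ on arm sites.

**Lemma 3.** *There is a smooth function $F(\eta)=\beta\eta+O(|\eta|^3)$, with $\operatorname{Re}\beta=S(M)/2$, such that the defect $e=G_h*z^X-W^X$ satisfies*
$$e=\sum_ah^2F(X_a/h)\,G_a+e_1+e_2,\qquad\partial_Xe=O(\alpha e^{-d})+e_3 .$$
*Here $e_1$ is supported in $d\ge L/10$, and $\|e_1\|_\sharp\le C|X|L^{-2}$, $\|e_2\|_\sharp\le C\alpha^{12/5}$, $\|e_3\|_\sharp\le CL^{-2}$.*

*Proof.* Poisson summation gives
$$\Big|h^2\sum_jf(x_j)-\int f\Big|\le Ch^3\|\nabla^3f\|_{L^1}.\tag{9}$$
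Define
$$F_R(\eta)=\sum_{n\in\Gamma}\chi(|n-\eta|/R)\,\zeta\big((n-\eta)/M\big).$$
The corresponding integral vanishes by oddness. Applying (9), with unit spacing, to dyadic annuli shows that $F_R$ and its derivatives converge to those of a function $F$, with error $O(1/R)$. Since $F(i\eta)=iF(\eta)$, the expansion of $F$ has the stated form, with
$$\beta=-\lim_{R\to\infty}\sum_n\partial_y\big[\chi(|y|/R)\,\zeta(y/M)\big]_{y=n}.$$

For the unmodified response, $\partial_y\zeta(y/M)$ equals $\frac12(|y|^2-M^2)^{-1/2}$ when $|y|>M$ and is imaginary when $|y|<M$. By (9), the sum of the terms $\zeta\,\partial_y\chi$ may be replaced by $\int\zeta\,\partial_y\chi=-\int\chi\,\partial_y\zeta$. This proves that the limit (2) exists and equals $2\operatorname{Re}\beta$.

Split $e=(G_h*z^X-G*z^X)+(G*z^X-W^X)$. The second part vanishes at $X=0$. It is negligible outside $L/9\le d\le L/3$, where $T$ acts locally as a translation. Inside that region its $X_a$-derivative is
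$$-\int G(s)\big[\chi_a(x+s)\nabla z(T(x+s))-\chi_a(x)\nabla z(Tx+s)\big]\,ds .$$
Since $\int G(s)s\,ds=0$, this is bounded by Gaussian averages of $C(L^{-1}|\nabla^2z|+L^{-2}|\nabla z|)$. Its $\sharp$-norm is thus $O(L^{-2})$, and integration in $X$ gives $e_1$.

By (8) and (9), the $X$-derivative of the first part is $O(\alpha e^{-d}+\alpha^3)$. This completes the estimate of $\partial_Xe$.

To evaluate the first part itself, subtract from the integrand $G(x-x')z^X(x')$ the terms $G_a(x)\chi(|y_a(x')-X_a|)z^X(x')$. The coefficient of $z^X$ in the difference is $O(d(x')+h)$ near the centers. Its third derivatives therefore have $L^1$ norm $O(\ell)$, and it contributes $O(h^3\ell)$, uniformly in $x$.

The subtracted terms have zero integral. For $|y|\le\frac14$, the function $z(y)-\zeta(y/\rho)$ is odd, and its third derivatives have $L^1$ norm $O(\kappa/h+1)$. By (9), the lattice sum of each subtracted term is $G_a(x)\,h^2[F_{1/h}(X_a/h)+O(\kappa)]$. The total remainder has $\sharp$-norm $O(h^3\ell L+h^2\kappa)$, which is $O(\alpha^{12/5})$. ∎

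**Motion of the cores and arms.** From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the arm sites, with weight $h^2$. On these sites
$$z^X=e^{i\Phi^X},\qquad e^{-i\alpha}W^X\overline{z^X}=B-i\Delta,\qquad B=\sqrt{|W^X|^2-\Delta^2}\asymp m .$$
Let $\xi=\partial_X\Phi^X$. Its eight real components form four complex functions $\xi_a$ with disjoint supports. Lemma 2 and (8) give $|\xi|\le C/d$ and $|\partial_X\xi|\le C(d^{-2}+\kappa)$, and
$$\xi_a=-iy/|y|^2+O(\alpha/d^2+\kappa/m+1/L)\quad\text{for }|y|\le L/8 .$$
Consequently the Gram matrix of $\xi$ is $J\,\mathrm{Id}+O(\sqrt\ell)$, where $J=\pi\log(L/h)\asymp\ell$. Also $\|\partial_X\xi\|\le C/\alpha$. Moreover $|\langle1,\xi\rangle|\le1$, because $\xi$ is odd at $X=0$ and $\langle1,|\partial_X\xi|\rangle\le CL$. Finally, $\int G/|y|=\sqrt\pi$ gives, for any $f\in\mathbb C$,
$$\big\langle\xi_a,\operatorname{Im}(e^{-i\alpha}\overline{z^X}G_af)\big\rangle=-\tfrac{\sqrt\pi}2f+O(\sqrt\alpha\,|f|).\tag{10}$$

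Following the modulation method for solitary waves[22], write $\phi_j=(\omega-\Delta)t+\gamma(t)+\varphi_j$ and $Z_j=e^{i\varphi_j}$. On arm sites put $\varphi=\Phi^X+\psi$, with $\langle\psi,1\rangle=0$ and $\langle\psi,\xi\rangle=0$. We work in the region
$$|X|\le2\epsilon\alpha,\qquad\|\psi\|\le K_1\epsilon\alpha,\qquad m|\psi|\le K_2\epsilon\alpha ,\tag{11}$$
with no restriction on the core phases. The preceding bounds make the linear system for $(\dot\gamma,\dot X)$ invertible there, so these are valid local coordinates. Note that $|\psi|\le C'\epsilon$.

With $w=G_h*Z-W^X$, equation (1) becomes
$$\dot\gamma+\dot\varphi=\Delta+\operatorname{Im}\big(e^{-i\alpha}\bar Z(W^X+w)\big).\tag{12}$$
Extend $\psi$ by zero to the core sites. By Lemma 3,
$$w=\sum_af_aG_a+e_1+e_2+G_h*\big(z^X(e^{i\psi}-1)\big),\qquad f_a=h^2\Big[F(X_a/h)+\sum_{j\in\text{core }a}(Z_j-z_j^X)\Big],$$
after absorbing a term $O(\alpha^3e^{-d})$ into $e_2$. In particular $f_a=O(\alpha^2)$ and $\|w\|_\sharp\le C(\alpha^2+\|\psi\|)$. On arm sites, (12) reads
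$$\begin{aligned}\dot\gamma+\xi\cdot\dot X+\dot\psi&=-B\sin\psi+\Delta(1-\cos\psi)+\operatorname{Im}(e^{-i\alpha}\bar Zw)\\&=-\mathcal L\psi+s+N,\end{aligned}\tag{13}$$
where
$$\mathcal L\psi=B\psi-\operatorname{Re}\big(e^{-i\alpha}\overline{z^X}G_h*(z^X\psi)\big),\qquad s=\operatorname{Im}\Big(e^{-i\alpha}\overline{z^X}\Big(\sum_af_aG_a+e_1+e_2\Big)\Big),$$
$$|N|\le C\big(m|\psi|^3+\alpha\psi^2+|w||\psi|+G_h*\psi^2\big).$$

We need three properties of $\mathcal L$. They rest on the fact that the arm sites alone generate the field $W^X+O(\alpha^2)$.

First, in Lemma 1 with $\Phi=\Phi^X$ we have $P=B+O(\alpha^2)\asymp m$. So for every function $\psi$ on the arm sites,
$$\langle\psi,\mathcal L\psi\rangle=\cos\alpha\,\mathcal Q(\psi)+O(\alpha^2)\|\psi\|^2 .$$
Second, $\mathcal L1$ and $\mathcal L^T1$ are $O(\alpha^2)$ pointwise.

Third, differentiating $\operatorname{Im}(e^{-i\alpha}W^X\overline{z^X})=-\Delta$ in $X$ gives
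$$\mathcal L\xi=-\operatorname{Im}\Big(e^{-i\alpha}\overline{z^X}\big[\partial_Xe-G_h*(1_{\rm core}\,\partial_Xz^X)\big]\Big).$$
The kernel of $\mathcal L^T-\mathcal L$ is $\pm2\sin\alpha\,G(x_j-x_k)\sin(\Phi^X_j-\Phi^X_k)$, and the last sine is $O((1+|x_j-x_k|)/(1+d_j))$. By Lemma 3, therefore,
$$\mathcal L\xi,\ \mathcal L^T\xi=O\big(\alpha(1+d)^{-2}\big)+\big(\text{a term of norm }O(L^{-2})\big).\tag{14}$$

*The arms.* Decompose $\psi=\psi_*+\xi\cdot X_*+\gamma_*$, with $\psi_*$ orthogonal to 1 and to the $b_a$. This is possible because the matrix $\langle b,\xi\rangle$ is invertible and $\langle b_a,1\rangle=0$. Put $D=D(\psi_*)$. Since $\psi$ is an orthogonal projection of $\psi_*$, (6) gives
$$\|\psi\|\le CLD,\qquad|X_*|\le CLD/\sqrt\ell,\qquad|\gamma_*|\le CD,$$
and hence
$$\sup_Q\langle1_Q,|\psi|\rangle+\langle(1+d)^{-2},|\psi|\rangle\le\frac{CLD}{\sqrt\ell},\qquad\sup|w|\le C\Big(\alpha^2+\frac{LD}{\sqrt\ell}\Big).\tag{15}$$

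By (14) and the second property of $\mathcal L$, the quantities $\langle\psi,\mathcal L\psi\rangle$ and $\langle\psi_*,\mathcal L\psi_*\rangle$ differ by at most $C\alpha L^2D^2/\sqrt\ell\le C'D^2/\sqrt\ell$. Lemma 1 and the first property then give $\langle\psi,\mathcal L\psi\rangle\ge cD^2$. From (11) and (15),
$$|\langle\psi,N\rangle|\le C'\epsilon\alpha\|\psi\|^2\le C'\epsilon D^2,\qquad|\langle\psi,s\rangle|\le CLD\big(\alpha^2/\sqrt\ell+|X|L^{-2}\big).$$
Pairing (13) with $\psi$ and using Young's inequality, we obtain
$$\frac{d}{dt}\|\psi\|^2\le-cD^2+C|X|^2L^{-2}+C'\alpha^3/\ell .\tag{16}$$

*The cores.* Pairing (13) with 1 gives $|\dot\gamma|\le C(\alpha^2/L+|\dot X|/L^2)$. Now pair it with $\xi$. On the left, $\langle\xi,\dot\psi\rangle=-\langle\partial_X\xi\cdot\dot X,\psi\rangle$ has size at most $C'\epsilon|\dot X|$. On the right, the source $s$ is handled by (10), since $\xi$ has bounded norm on the support of $e_1$.

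For the other two terms, (14) and the bounds $m|\xi|,\ \alpha|\xi|,\ G_h*|\xi|\le C$ give
$$|\langle\mathcal L^T\xi,\psi\rangle|\le C\alpha\|\psi\|,\qquad|\langle\xi,N\rangle|\le C\|\psi\|^2+C\sqrt\ell\,\sup|w|\,\|\psi\| .$$
Both are at most $C'\alpha^2$, because $\epsilon^2\sqrt\ell=1$. Hence
$$|\dot X|\le C'\alpha^2/\ell,\qquad|\dot\gamma|\le C\alpha^2 .\tag{17}$$
Using (15) as well, we get the sharper bounds
$$|\langle\mathcal L^T\xi,\psi\rangle|\le C\alpha LD/\sqrt\ell+CD/L,\qquad|\langle\xi,N\rangle|\le C'\epsilon\alpha LD+C'\alpha^3\sqrt\ell .$$
Both are $O(D/L+\alpha^{5/2})$, since $\alpha L\le\Lambda/L$. By (17), the error in the Gram matrix costs at most $C'\alpha^2/\sqrt\ell$. Thus
$$J\dot X_a=-\tfrac{\sqrt\pi}2f_a+O\big(D/L+|X|L^{-2}+C'\alpha^2/\sqrt\ell\big).\tag{18}$$

*Averaging over the drifting oscillators.* At a core site put $V=e^{-i\alpha}W^X_j$ and $\nu=\sqrt{\Delta^2-|V|^2}$. Then $z_j^X=iV/(\Delta+\nu)$, and $|z_j^X|\le1-c$. If $w$ and $\dot\gamma$ are omitted, (12) factorizes as
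$$\dot Z_j=i\Delta Z_j+\tfrac12(V-\bar VZ_j^2)=\tfrac i2(\Delta+\nu)(Z_j-z^X_j)\big(1-\overline{z_j^X}Z_j\big).$$
For fixed $X$, the function
$$g_j=\frac{2i}{\Delta+\nu}\cdot\frac{\log\big(1-\overline{z^X_j}Z_j\big)}{\overline{z^X_j}}$$
therefore has time derivative exactly $Z_j-z_j^X$. It equals $\Delta^{-1}$ times a smooth function of $Z_j$ and $V/\Delta$, including at $V=0$. Along the full dynamics, it follows that
$$\dot g_j=Z_j-z_j^X+O\big((|w|+|\dot\gamma|)/\alpha+|\dot X|/\alpha^2\big).$$

Define the averaged position
$$Y_a=X_a+\frac{\sqrt\pi\,h^2}{2J}\sum_{j\in\text{core }a}g_j,\qquad\text{so that }|Y-X|\le C\alpha/\ell .$$
Insert this into (18), and use (15), (17), the expansion of $F$ and $\frac{\sqrt\pi}2h=\alpha/M$. The result is the law of motion
$$J\dot Y_a=-\frac{\alpha\beta}{M}Y_a+O\big(D/L+|Y|L^{-2}+C'\alpha^2/\sqrt\ell\big).\tag{19}$$

**Proof of the theorem.** We first fix $K_1$ and $K_2$. Since $D\ge c\|\psi\|/L$ and $\epsilon^2\gg1/\ell$, inequality (16) shows that $\|\psi\|$ strictly decreases whenever it equals $K_1\epsilon\alpha$, if $K_1$ is large. Next, suppose that $m|\psi_j|=K_2\epsilon\alpha$ at some site. The first line of (13) and (17) give
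$$\frac d{dt}|\psi_j|\le-cK_2\epsilon\alpha+CK_1\epsilon\alpha+C'(\epsilon^2\alpha+\alpha/\ell),$$
which is negative if $K_2$ is large. Both choices depend only on $M$ and $\Gamma$. So the last two bounds in (11) persist for as long as the first does.

Suppose $S\ne0$, and let $\mathcal V=\operatorname{sgn}(S)\,J|Y|^2+\|\psi\|^2$. Combine (16) and (19), using $2\operatorname{Re}\beta=S$. The cross term $C|Y|D/L$ is at most $cD^2+C|Y|^2L^{-2}$, and $L^{-2}\le\alpha/\lambda_0$. If $\lambda_0$ is large in terms of $M$ and $\Gamma$, we obtain
$$\dot{\mathcal V}\le-\frac{\alpha|S|}{2M}|Y|^2+C'\frac{\alpha^3}{\ell}.\tag{20}$$

For (a), consider the open set
$$\mathcal V<J\epsilon^2\alpha^2,\qquad\|\psi\|<K_1\epsilon\alpha,\qquad m|\psi|<K_2\epsilon\alpha .$$
It lies within (11), and it contains every state with $X=0$ and $\psi=0$, whatever the core phases. Where $\mathcal V=J\epsilon^2\alpha^2$, we have $|Y|^2\ge\epsilon^2\alpha^2/2\gg\alpha^2/\ell$, so $\dot{\mathcal V}<0$. The set is therefore forward invariant.

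Put $\Theta=(\omega-\Delta)t+\gamma$. Lemma 2 and (17) give the formula for $\dot\Theta$. On arm sites, $\psi$ and $\Phi^X-\Phi^0$ are $O(\epsilon)$, and
$$\Phi^0=\arg W+\arcsin(\Delta/|W|)-\alpha=\theta+\arcsin(\rho/d)+O(\epsilon).$$
This is the first line of (3).

On a core site, $\dot\varphi_j=U_j(\varphi_j)+O(\epsilon\alpha)$, where $U_j(\varphi)=\Delta+\operatorname{Im}(e^{-i\alpha-i\varphi}W(x_j))\asymp\alpha$. Let $\nu_j=\sqrt{\Delta^2-|W(x_j)|^2}$. The angle $\nu_j\int_0^{\varphi_j}d\varphi/U_j(\varphi)$ differs from $\varphi_j$ by a bounded amount and advances at rate $\nu_j+O(\epsilon\alpha)$. Since $\nu_j=\alpha\sqrt{1-d_j^2/\rho^2}+O(\kappa\alpha)$, this is the second line of (3).

For (b), start with $X=0$, $\psi=0$ and core phases such that $Z(-x)=-Z(x)$. This is possible because no site of the cell-centered lattice is fixed by $x\mapsto-x$. Equation (1) preserves this symmetry. Thus $\psi$ stays even, and it is automatically orthogonal to the odd functions $\xi$ at $X=0$. So $X\equiv0$, the bounds (11) hold forever, and (3) follows as before.

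For (c), start with $\psi=0$ and $|X|=\ell^{-1/3}\alpha$. As long as $\mathcal V\le\mathcal V(0)$, we have $|Y|^2\ge\frac12\ell^{-2/3}\alpha^2\gg\alpha^2/\ell$. By (20), $\mathcal V$ then decreases at a rate bounded away from zero. It is bounded below in (11), so $|Y|$ reaches $\epsilon\alpha$ in finite time, and by then $|X|\ge\epsilon\alpha/2$.

It remains to determine the sign of $S$. The function $(|y|^2-M^2)_+^{-1/2}$ has planar Fourier transform $\cos(2\pi|k|M)/|k|$. Integrate (2) against the tent function $(1-2|M-M_0|)_+$, with $M_0\ge\frac12$, and apply Poisson summation. This gives the absolutely convergent series
$$\int(1-2|M-M_0|)_+\,S(M)\,dM=-\frac2{\pi^2}\sum_{k\in\mathbb Z^2\setminus0}\varsigma_k\,\frac{\sin^2(\pi|k|/2)}{|k|^3}\cos(2\pi|k|M_0).$$
Here $\varsigma_k=1$ for site-centered cores and $\varsigma_k=(-1)^{k_1+k_2}$ for cell-centered cores.

Take $M_0$ to be a half-integer in the first case and an integer in the second. The four terms with $|k|=1$ then contribute $-4$ to the sum. To bound the rest, use the classical value $\sum_{k\ne0}|k|^{-3}=9.0336\ldots$. The shell $|k|=1$ accounts for 4 of this total. The sine factor removes $0.5$ from the shell $|k|=2$ and more than $0.62$ from the shell $|k|=\sqrt5$. The rest is therefore less than $3.92$ in absolute value, and the integral is positive. Since $S$ is continuous between shells, it is positive on a nonempty open subset of $(M_0-\frac12,M_0+\frac12)$. ∎
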